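\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gwgl}{Gwgldim}
\newcommand{\HOM}{\mathcal{H}om}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\RMod}{R\text{-}\mathrm{Mod}}
\newcommand{\RProj}{R\text{-}\mathrm{Proj}}
\newcommand{\RInj}{R\text{-}\mathrm{Inj}}
\newcommand{\RGProj}{R\text{-}\mathrm{GProj}}
\newcommand{\RGInj}{R\text{-}\mathrm{GInj}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
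\newcommand{\cW}{\mathcal{W}}

\begin{document}

\begin{center}
{\Large\bf An elementary proof of the homotopy equivalences\\[2pt]
over rings with finite Gorenstein weak global dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract:}
Wang and Estrada proved that over a ring $R$ of finite Gorenstein weak global
dimension there is a triangle-equivalence $\K(\RGProj)\simeq\K(\RGInj)$ carrying
$\K(\RProj)$ onto $\K(\RInj)$. We give a short proof that uses only textbook
homological algebra. The theorem is deduced from one vanishing statement and one
approximation statement about modules, by reading them also for graded modules
over $R[\varepsilon]/(\varepsilon^2)$.

\section{\bf Introduction}

For a commutative noetherian ring $R$ with a dualizing complex, Iyengar and
Krause \cite{IK} identified the homotopy categories $\K(\RProj)$ and $\K(\RInj)$
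of complexes of projective and of injective modules. Chen found a version without
commutativity or chain conditions. It also covers the larger homotopy categories
$\K(\RGProj)$ and $\K(\RGInj)$ built from Gorenstein projective and Gorenstein
injective modules.

\begin{thm}{\rm(=\cite[Theorem B]{Chen}).}
If $R$ has finite left Gorenstein global dimension, then $\K(\RGProj)$ and
$\K(\RGInj)$ are triangle-equivalent by a functor carrying $\K(\RProj)$ onto
$\K(\RInj)$.
\end{thm}

Chen's argument needs finite resolutions by Gorenstein projective and Gorenstein
injective modules. These need not exist if only the Gorenstein weak global
dimension $\Gwgl(R)$ is finite. Wang and Estrada showed that the conclusion holds
nevertheless \cite[Theorem 1.2]{WE}, and our purpose is to give a simpler proof
of their theorem.

\begin{thm}\label{intro}{\rm(=Theorem \ref{main}).}
If $\Gwgl(R)<\infty$, then there exists a triangle-equivalence
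$\K(\RGProj)\to\K(\RGInj)$ whose restriction is a triangle-equivalence
$\K(\RProj)\to\K(\RInj)$.
\end{thm}

We know of two earlier proofs. The one in \cite{WE} starts from the cotorsion
pairs of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} and the theorem of
Di, Liang and Wang that $R$ is virtually Gorenstein \cite{DLW}. It lifts these
pairs to complexes, compares two relative derived categories by means of balanced
pairs, and then identifies the relevant dg-complexes through the periodicity
theorems of \cite{BG,BCE}. The second proof, by Hu, Ren, Yang and You
\cite{HRYY}, constructs a Quillen equivalence between exact model structures, and
also relies on \cite{DLW}. The recent $Q$-shaped version of Yang and Fu \cite{YF}
keeps Chen's hypothesis.

None of these results is used here. Let $\cW$ be the class of modules of finite
flat dimension. In Section 3 we prove directly that exact complexes of
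projectives and of injectives are orthogonal to $\cW$ (Proposition \ref{vanish}),
and that their cycles approximate every module up to an error in $\cW$
(Proposition \ref{approx}). The proofs rest on Baer's criterion and the
Govorov--Lazard theorem. They therefore apply without change to graded modules
over $R[\varepsilon]/(\varepsilon^2)$, that is, to complexes. So there is nothing
to lift from modules to complexes, and no dg-condition to remove afterwards. In
Section 4 the equivalence is obtained by restricting the left adjoint of the
inclusion of $\K(\RGInj)$ in the homotopy category of all modules.

The contribution is this shorter route. Its individual steps have precedents,
although we prove all of them. For complexes of flat modules, Lemma \ref{test} is
Neeman's \cite[Theorem 8.6]{Nee}; see also Emmanouil \cite{Emm}, and
\cite[Proposition 6.2]{WE} for the dimension shift. The direct limit argument in
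Proposition \ref{vanish} is a variant of one due to
\v{S}\v{t}ov\'{\i}\v{c}ek \cite[Proposition 5.3]{Sto} and Gillespie
\cite[Proposition 3.1]{Gil}. Proposition \ref{approx} is a small object argument;
for $R$-modules its conclusion is contained in \cite[Theorem 4.2]{WE}. Doing
Gorenstein homological algebra with complexes in the role of modules is an idea
found in \cite{GR,GH}, and in \cite{Gil} for Ding--Chen rings. Finally, Lemma
\ref{degreewise}(2) is a case of results of Yang and Liu \cite{YL}, and Lemma
\ref{invert} expresses the balance observed in \cite[Proposition 2.6]{Chen}.

\section{\bf Preliminaries}

We fix an associative unital ring $R$. Modules are left modules unless we say
otherwise. We write $\Ch(R)$ for the category of complexes of $R$-modules and
$\K(R)$ for its homotopy category.

\subsection{\bf Two module categories}
The letter $\cA$ always stands for either $\RMod$ or $\Ch(R)$. The latter is the
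category of graded modules over $R[\varepsilon]/(\varepsilon^2)$ with
$\deg\varepsilon=1$. Its free objects of rank one are the shifts of
$0\to R\xrightarrow{1}R\to0$. We use the following standard facts.

\begin{enumerate}
\item[(M1)] (Govorov--Lazard; see \cite{OR} for this generality.) An object of
$\cA$ is flat if and only if it is a direct limit of finitely generated free
objects, if and only if every morphism to it from a finitely presented object
factors through a finitely generated free object.
\item[(M2)] (Baer.) An object $E$ is injective if every morphism to $E$ from a
subobject of a free object of rank one extends to that free object.
\item[(M3)] (See \cite{GR}.) A complex is flat in $\Ch(R)$ if and only if it is
exact with flat cycles. It is projective (resp.\ injective) in $\Ch(R)$ if and
only if it is contractible with projective (resp.\ injective) components.
\end{enumerate}

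As usual, the objects of flat dimension at most $n$ are closed under extensions
and direct limits, and those of finite flat dimension have the two-out-of-three
property for short exact sequences.

\subsection{\bf Complexes in $\cA$}
Differentials raise degree, $\Z^kA$ denotes the cycles of $A$ in degree $k$, and
$\HOM(A,B)$ is the Hom complex. Its $k$th cohomology is the group of homotopy
classes of chain maps $A\to B[k]$. When $\cA=\Ch(R)$, a complex in $\cA$ is a
complex of graded $R[\varepsilon]/(\varepsilon^2)$-modules, and these notions
refer to its differential $d$, not to $\varepsilon$.

\begin{enumerate}
\item[(C1)] If two terms of a short exact sequence of complexes are exact, then
so is the third, and the cycles in each degree form a short exact sequence.
\item[(C2)] Given a complex $A$ and epimorphisms $q^k\colon Q^k\to A^k$, the
contractible complex with components $Q^k\oplus Q^{k-1}$ and $d(a,b)=(0,a)$ maps
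onto $A$ by $(a,b)\mapsto qa+dqb$. The kernel $L$ fits into exact sequences
\[0\to\Ker q^k\to L^k\to Q^{k-1}\to0.\]
Dually, given monomorphisms $j^k\colon A^k\to Q^k$, the map $x\mapsto(jdx,jx)$
embeds $A$ in the contractible complex with components $Q^{k+1}\oplus Q^k$. The
cokernel $C$ fits into exact sequences
\[0\to Q^{k+1}\to C^k\to\Coker j^k\to0.\]
\item[(C3)] $\HOM(A,E)$ is exact if $A$ is exact and $E=(E^0\to E^1\to\cdots)$ is
a complex of injectives.
\end{enumerate}

A well-ordered increasing chain is \emph{continuous} if each term with limit
index is the union of the earlier ones. We need the following form of Eklof's
lemma.

\begin{lem}\label{chain}
Let $(A_\alpha)_{\alpha\le\lambda}$ be a continuous chain of complexes with
$A_0=0$. If every restriction map $\HOM(A_{\alpha+1},B)\to\HOM(A_\alpha,B)$ is
surjective with exact kernel, then $\HOM(A_\lambda,B)$ is exact.
\end{lem}

\begin{proof}
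Given a cycle $z$, we choose compatible $s_\alpha$ with
$\partial s_\alpha=z|_{A_\alpha}$. At a successor step, extend $s_\alpha$ to some
$s$ on $A_{\alpha+1}$. Then $z|_{A_{\alpha+1}}-\partial s$ is a cycle of the
kernel, so it equals $\partial t$ with $t$ in the kernel. Put $s_{\alpha+1}=s+t$.
At limit steps take unions.
\end{proof}

\subsection{\bf Gorenstein modules and the hypothesis on $R$}
The \emph{Gorenstein projective} modules are the cycles of those exact complexes
of projectives that stay exact under $\Hom_R(-,Q)$ for all projective $Q$.
\emph{Gorenstein injective} modules are the dual notion. The \emph{Gorenstein
flat} modules are the cycles of those exact complexes of flat modules that stay
exact under $E\otimes_R-$ for all injective right modules $E$.

As in \cite[Definition 2.5]{WE}, $\Gwgl(R)\le n$ means that every left module and
every right module has a resolution of length at most $n$ by Gorenstein flat
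modules. (Either side implies the other \cite[Corollary 2.5]{CET}.)

\emph{From now on we assume $\Gwgl(R)\le n<\infty$.} Let $\cW$ be the class of
objects of $\cA$ of finite flat dimension. When it matters which category is
meant, we write $\cW_R$ or $\cW_{\Ch}$, and likewise for other classes. The
hypothesis enters only through the next lemma.

\begin{lem}\label{W}
The class $\cW$ contains the injective objects, and all its members have flat
dimension at most $n$. Moreover, $\cW_{\Ch}$ consists of the exact complexes with
cycles in $\cW_R$.
\end{lem}

\begin{proof}
Let $E$ be an injective right module. By definition $\Tor^R_{>0}(E,-)$ vanishes
on Gorenstein flat modules, so $\Tor^R_{>n}(E,-)=0$ by dimension shifting. Thus
injective right modules, and symmetrically injective left modules, have flat
dimension at most $n$. If $M\neq0$ has flat dimension $m<\infty$, choose $L$ with
$\Tor^R_m(L,M)\ne0$ and embed $L$ in an injective $E$. Then $\Tor^R_m(L,M)$ embeds
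in $\Tor^R_m(E,M)$, so $m\le n$.

By (M3) and (C1), a complex of finite flat dimension in $\Ch(R)$ is exact with
cycles in $\cW_R$. Conversely, the $n$th syzygy of any exact complex with cycles
in $\cW_R$ is exact with flat cycles, hence flat. This applies in particular to
the injective objects of $\Ch(R)$.
\end{proof}

In particular, $\cW$ is closed under direct limits.

\section{\bf Approximating objects by cycles of exact complexes}

This section treats both choices of $\cA$ at once. Let $\cG$ (resp.\ $\cH$) be the
class of objects isomorphic to a cycle of an exact complex of projective (resp.\
injective) objects of $\cA$. It contains the projectives (resp.\ injectives) and
is closed under finite direct sums. Let $\widetilde\cW$ be the class of exact
complexes in $\cA$ with cycles in $\cW$. It is closed under extensions and direct
limits.

\begin{lem}\label{test}
For a complex $N$ with components in $\cW$, the following are equivalent:
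\begin{enumerate}
\item $N\in\widetilde\cW$.
\item $\HOM(F,N)$ is exact for every complex $F$ of finitely generated free
objects.
\item $\HOM(P,N)$ is exact for every complex $P$ of projective objects.
\end{enumerate}
\end{lem}

\begin{proof}
By (C2) there is an exact sequence $0\to\Omega N\to Q\to N\to0$ with $Q$ a
contractible complex of projectives. Each condition holds for $N$ if and only if
it holds for $\Omega N$, by (C1) and the exactness of the functor $\HOM(P,-)$.
The components of $\Omega N$ are syzygies of those of $N$, and if $N$ is exact
the same is true of the cycles. Replacing $N$ by $\Omega^nN$, we may assume that
its components are flat and that, if (1) holds, its cycles are flat too.

(1)$\Rightarrow$(2). By (M1), any morphism from a finitely presented object to
$\Z^iN$ lifts to $N^{i-1}$. Apply this to the objects $F^k$ and $F^k/dF^{k-1}$.
It shows that a homogeneous map $u\colon F\to N$ with $du=0$ can be written as
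$u=dv$, and that if also $ud=0$, we can arrange $vd=0$.

Since $F$ may be shifted, it suffices to show that every chain map
$f\colon F\to N$ is null-homotopic. Taking $u=df$ gives $df=dg$ with $gd=0$.
Taking $u=f-g$ gives $f-g=ds$. The chain map $h=f-ds-sd=g-sd$ satisfies
$dh=hd=0$, so $h=dt$ with $td=0$. Hence $f=d(s+t)+(s+t)d$.

(2)$\Rightarrow$(1). Let $u\colon L\to\Z^kN$ be a morphism with $L$ finitely
presented. As $N^k$ is flat, the map $L\to N^k$ factors as
$L\xrightarrow{a}F^k\xrightarrow{f^k}N^k$ with $F^k$ finitely generated free.
Next, $df^k$ induces a morphism from the finitely presented object $\Coker a$ to
$N^{k+1}$, which factors through a finitely generated free object $F^{k+1}$.
Continuing gives a complex $F=(F^k\to F^{k+1}\to\cdots)$ with $da=0$ and a chain
map $f\colon F\to N$. By (2) we have $f=ds+sd$, so $u=dsa$. Thus $u$ takes values
in the boundaries and factors through $ds\colon F^k\to\Z^kN$. As $u$ was
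arbitrary, $N$ is exact, and its cycles are flat by (M1).

(2)$\Rightarrow$(3). After adding to $P$ a complex of projectives with zero
differential, we may assume that each $P^k$ is free, and we fix bases. Take a
basis element, the finitely many basis elements occurring in its differential,
those occurring in their differentials, and so on. They span a subcomplex with
finitely generated components. Adjoining these subcomplexes one at a time
exhibits $P$ as the union of a continuous chain $(P_\alpha)$ of subcomplexes
spanned by basis elements, in which each $P_{\alpha+1}/P_\alpha$ is a complex of
finitely generated free objects. Now apply Lemma \ref{chain}.

(3)$\Rightarrow$(2) is trivial.
\end{proof}

\begin{prop}\label{vanish}
Let $W\in\cW$. If $P$ is an exact complex of projectives and $I$ is an exact
complex of injectives, then $\Hom_\cA(P,W)$ and $\Hom_\cA(W,I)$ are exact.
Consequently, for $G\in\cG$ and $H\in\cH$:
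\begin{enumerate}
\item $\Ext^1_\cA(G,W)=0$, and every morphism $G\to W$ factors through a
projective;
\item $\Ext^1_\cA(W,H)=0$, and every morphism $W\to H$ factors through an
injective.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W\to E$ be an injective resolution. Its cone $0\to W\to E^0\to E^1\to\cdots$
lies in $\widetilde\cW$, because $\cW$ contains the injectives. By Lemma
\ref{test}, $\Hom_\cA(P,W)\to\HOM(P,E)$ is a quasi-isomorphism, and its target is
exact by (C3).

Now let $\cC$ be the class of objects $M$ such that $\Hom_\cA(M,I)$ is exact. It
contains the projectives and is closed under direct sums. It has the
two-out-of-three property, since $\Hom_\cA(-,I)$ is an exact functor. By (M1), the
inclusion $\cW\subseteq\cC$ will follow once $\cC$ is closed under direct limits.

Let $(M_j)_{j\in J}$ be a direct system in $\cC$. We argue by induction on $|J|$.
If $J$ is finite, it has a greatest element and there is nothing to prove.
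Otherwise $J$ is the union of a continuous chain of directed subsets $J_\alpha$ of
smaller cardinality (Iwamura's lemma, \cite[Lemma 1.6]{AR}). Consider the exact
sequences
\[
0\to L_\alpha\to\bigoplus_{j\in J_\alpha}M_j\to\varinjlim_{j\in J_\alpha}M_j\to0 .
\]
By induction each $L_\alpha$ is in $\cC$, hence so is $L_{\alpha+1}/L_\alpha$.
Since direct limits are exact, the $L_\alpha$ form a continuous chain whose union
is the kernel $L$ of $\bigoplus_JM_j\to\varinjlim_JM_j$. Lemma \ref{chain} gives
$L\in\cC$, and therefore $\varinjlim_JM_j\in\cC$.

Finally, for $G=\Z^0P$ statement (1) follows from the exactness of
$\Hom_\cA(P,W)$ at $\Hom_\cA(P^{-2},W)$ and $\Hom_\cA(P^{-1},W)$. Statement (2) is
dual.
\end{proof}

\begin{prop}\label{approx}
Every object $M$ of $\cA$ fits into exact sequences
\[
0\to W\to G\to M\to0\qquad\text{and}\qquad 0\to M\to H\to W'\to0
\]
with $G\in\cG$, $H\in\cH$ and $W,W'\in\cW$.
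\end{prop}

\begin{proof}
Splice a projective and an injective resolution of $M$ into an exact complex $T$
with $\Z^0T=M$, where $T^k$ is projective for $k<0$ and injective for $k\ge0$. All
its components lie in $\cW$. Fix an uncountable regular cardinal $\kappa>|R|$. For
each of the two sequences we build a continuous chain
$(T_\alpha)_{\alpha\le\kappa}$ of complexes with components in $\cW$, starting
from $T_0=T$. As $\cW$ is closed under direct limits, only the successor step has
to be described.

\emph{The first sequence.} Let $T_{\alpha+1}$ be the cone of
$\bigoplus F\to T_\alpha$. Here the sum is indexed by all chain maps
$F\to T_\alpha$, with $F$ ranging over a set of representatives of the complexes
of finitely generated free objects. Put $N=T_\kappa$. Each such $F$ is countably
generated, so any chain map $F\to N$ lands in some $T_\alpha$ with $\alpha<\kappa$
and becomes null-homotopic in $T_{\alpha+1}$. By Lemma \ref{test},
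$N\in\widetilde\cW$. Hence $P=N/T$ is exact, and its components are free by
construction.

Let $G=\{x\in N^{-1}\mid dx\in T^0\}$. This is the preimage of $\Z^{-1}P$ in
$N^{-1}\cong T^{-1}\oplus P^{-1}$, so $G\cong T^{-1}\oplus\Z^{-1}P\in\cG$. Since
$N$ is exact, $d$ maps $G$ onto $T^0\cap\Z^0N=M$, with kernel $\Z^{-1}N\in\cW$.

\emph{The second sequence.} By (C2), embed $T_\alpha$ in a complex $E$ of
injectives, and let $\pi\colon E\to C$ be the cokernel. The components of $C$ lie
in $\cW$. Define
\[
T_{\alpha+1}^k=E^k\oplus C^{k-1},\qquad d(e,c)=(de,\ \pi e-dc),
\]
and embed $T_\alpha$ by $t\mapsto(t,0)$. Then $T_{\alpha+1}/T_\alpha$ is a shifted
cone of the identity of $C$, so it lies in $\widetilde\cW$. Put $I=T_\kappa$. By
transfinite induction $I/T\in\widetilde\cW$, so $I$ is exact.

A free object of rank one has fewer than $\kappa$ elements. Thus a morphism from
one of its subobjects to $I^k$ lands in some $T_\alpha^k$ with $\alpha<\kappa$,
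and hence in the injective subobject $E^k$ of $T^k_{\alpha+1}$. It therefore
extends, and $I^k$ is injective by (M2). Now (C1) gives the required sequence
$0\to M\to\Z^0I\to\Z^0(I/T)\to0$.
\end{proof}

\section{\bf Applying to the category of complexes}

We now compare the two instances of Section 3, beginning with the meaning of
$\cG$ and $\cH$ in each.

\begin{lem}\label{degreewise}
\leavevmode
\begin{enumerate}
\item $\cG_R$ (resp.\ $\cH_R$) is the class of Gorenstein projective (resp.\
Gorenstein injective) modules.
\item $\cG_{\Ch}$ (resp.\ $\cH_{\Ch}$) is the class of complexes with components
in $\cG_R$ (resp.\ $\cH_R$).
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from Proposition \ref{vanish}, since $\cW_R$ contains the projective
and the injective modules.

(2) Taking components in a fixed degree is exact and preserves projectives, so the
members of $\cG_{\Ch}$ have components in $\cG_R$. Conversely, let $X$ have
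components in $\cG_R$. Choose monomorphisms $j^k\colon X^k\to Q^k$ with $Q^k$
projective and $\Coker j^k\in\cG_R$. By (C2) and (M3), $X$ embeds in a projective
object of $\Ch(R)$, with a cokernel $C$ that fits into exact sequences
$0\to Q^{k+1}\to C^k\to\Coker j^k\to0$. These split by Proposition
\ref{vanish}(1), so $C$ again has components in $\cG_R$. Iterating, and splicing
with a projective resolution of $X$ in $\Ch(R)$, we get $X\in\cG_{\Ch}$. The
argument for $\cH$ is dual, using the first half of (C2) and Proposition
\ref{vanish}(2).
\end{proof}

\begin{lem}\label{invert}
Let $f$ be a monomorphism in $\Ch(R)$ with cokernel in $\cW_{\Ch}$, or an
epimorphism with kernel in $\cW_{\Ch}$. Then $\Hom_{\K(R)}(X,f)$ and
$\Hom_{\K(R)}(f,Y)$ are bijective for all $X\in\cG_{\Ch}$ and $Y\in\cH_{\Ch}$.
\end{lem}

\begin{proof}
Complete $f$ to a short exact sequence $\sigma$ with an end term $N\in\cW_{\Ch}$.
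By Proposition \ref{vanish} for $\Ch(R)$, every chain map from $X$ to a shift of
$N$ factors through a projective object of $\Ch(R)$, which is contractible. So
$\HOM(X,N)$ is exact.

The components of $N$ lie in $\cW_R$ and those of $X$ in $\cG_R$. By Proposition
\ref{vanish} for $\RMod$, a short exact sequence of modules with an end term
$W\in\cW_R$ stays exact under $\Hom_R(G,-)$ for $G\in\cG_R$. Indeed, if $W$ is the
left term, use $\Ext^1_R(G,W)=0$; if it is the right term, every map $G\to W$
factors through a projective and so lifts. Hence $\HOM(X,\sigma)$ is a short exact
sequence of complexes, and $\HOM(X,f)$ is a quasi-isomorphism. The argument for
$\HOM(f,Y)$ is dual.
\end{proof}

\begin{thm}\label{main}
If $\Gwgl(R)<\infty$, then there exists a triangle-equivalence
$\K(\RGProj)\to\K(\RGInj)$ whose restriction is a triangle-equivalence
$\K(\RProj)\to\K(\RInj)$.
\end{thm}

\begin{proof}
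By Lemma \ref{degreewise}, the objects of $\K(\RGProj)$ and $\K(\RGInj)$ are the
members of $\cG_{\Ch}$ and $\cH_{\Ch}$. For each complex $M$, Proposition
\ref{approx} for $\Ch(R)$ provides exact sequences
\[
0\to N_M\to\Psi M\xrightarrow{\ \rho_M\ }M\to0
\qquad\text{and}\qquad
0\to M\xrightarrow{\ \eta_M\ }\Phi M\to N'_M\to0
\]
with $\Psi M\in\cG_{\Ch}$, $\Phi M\in\cH_{\Ch}$ and $N_M,N'_M\in\cW_{\Ch}$. By
Lemma \ref{invert}, $\eta_M$ is universal among morphisms in $\K(R)$ from $M$ to
objects of $\K(\RGInj)$. So $\Phi$ defines a left adjoint of the inclusion
$\K(\RGInj)\to\K(R)$, with unit $\eta$. An adjoint of a triangle functor is a
triangle functor \cite[Lemma 5.3.6]{NeeB}. It therefore suffices to show that the
two restrictions of $\Phi$ in question are fully faithful and dense.

For $X,X'\in\K(\RGProj)$, Lemma \ref{invert} shows that $\eta_X$ and $\eta_{X'}$
induce bijections
\[
\Hom_{\K(R)}(X',X)\xrightarrow{\ \sim\ }\Hom_{\K(R)}(X',\Phi X)
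\xleftarrow{\ \sim\ }\Hom_{\K(R)}(\Phi X',\Phi X).
\]
Under them $f$ corresponds to $\Phi f$, so $\Phi$ is fully faithful on
$\K(\RGProj)$. For $Y\in\K(\RGInj)$, the same lemma shows that
$\rho_Y\colon\Psi Y\to Y$ has the universal property of $\eta_{\Psi Y}$. Hence
$\Phi\Psi Y\cong Y$, and $\Phi\colon\K(\RGProj)\to\K(\RGInj)$ is a
triangle-equivalence.

If $X$ is a complex of projective modules, then $(\Phi X)^k$ is an extension of
two modules in $\cW_R$, so it lies in $\cW_R\cap\cH_R$. By Proposition
\ref{vanish}(2) its identity map factors through an injective module, so it is
injective. Thus $\Phi$ maps $\K(\RProj)$ into $\K(\RInj)$. Likewise, if $Y$ is a
complex of injective modules, then $(\Psi Y)^k\in\cG_R\cap\cW_R$ is projective by
Proposition \ref{vanish}(1). Since $\Phi\Psi Y\cong Y$, the restriction
$\K(\RProj)\to\K(\RInj)$ is dense, and so it is a triangle-equivalence.
\end{proof}

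\begin{rem}
The maps $\eta_M$ and $\rho_M$ are quasi-isomorphisms. Hence both equivalences
restrict further to the subcategories of exact complexes, as noted in
\cite[Remark 4.8]{WE}. The versions for right modules follow by applying Theorem
\ref{main} to $R^{op}$.
\end{rem}

\end{document}
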